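\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Theorem1}{Theorem}

\newcommand{\wor}{\perp^{w}}
\newcommand{\nwor}{\not\perp^{w}}
\newcommand{\Mon}{\mathfrak C}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}

\title[Orthogonality classes and countable models]{Orthogonality classes in weakly quasi-o-minimal theories with few countable models}
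\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Moconja and Tanovi\'c that a weakly quasi-o-minimal theory with few countable models has only finitely many non-orthogonality classes of nondefinable 1-types invariant over finite sets. We also show that each countable model of such a theory has finitely many gaps up to non-orthogonality. Vaught's conjecture follows for all weakly quasi-o-minimal theories in which weak and forking orthogonality agree on nontrivial nonisolated types.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A complete theory with a $0$-definable linear order is \emph{weakly quasi-o-minimal} if every definable subset of its monster model is a Boolean combination of convex sets and $0$-definable sets. This class contains the weakly o-minimal theories, for which Vaught's conjecture is an open problem; see \cite{PT}. The conjecture was confirmed for o-minimal theories by Mayer \cite{May}, for quite o-minimal theories by Kulpeshov and Sudoplatov \cite{KS}, and for weakly o-minimal theories of finite convexity rank by Kulpeshov \cite{Kul}. Moconja and Tanovi\'c confirmed it for the weakly quasi-o-minimal theories that are binary \cite{MT} or almost $\aleph_0$-categorical \cite{MT2}.

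The proofs in \cite{MT} and \cite{MT2} rest on a finiteness statement. If $T$ has \emph{few} countable models, that is, $I(T,\aleph_0)<2^{\aleph_0}$, then only finitely many non-orthogonality classes of nonisolated types matter. In both papers this is reduced to a statement about types without parameters. No such reduction was available for an arbitrary $T$, where each new parameter might create new classes. Moconja and Tanovi\'c showed that every weakly quasi-o-minimal theory with few countable models has convex 1-types and simple semiintervals \cite{MT1,MT2}, and they left the finiteness as a conjecture. We prove it here in two forms, without additional assumptions.

The first form concerns a single model $M$. A \emph{gap of $M$} is a nonisolated 1-type over a finite subset of $M$ that has a unique extension over $M$. Two gaps of $M$ are \emph{equivalent} if these extensions are not weakly orthogonal.

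\begin{Theorem1}\label{T1}
Let $T$ be a countable weakly quasi-o-minimal theory. If some countable model of $T$ has infinitely many pairwise inequivalent gaps, then $I(T,\aleph_0)=2^{\aleph_0}$.
\end{Theorem1}

The gaps in Theorem \ref{T1} may have unrelated domains of unbounded size. It is easy to realize some of them and keep the others. The difficulty is to tell the resulting models apart.

The second form concerns the whole theory. Let $\mathcal P$ be the set of all nondefinable global 1-types that are invariant over some finite set. The next theorem confirms \cite[Conjecture 1]{MT2}.

\begin{Theorem1}\label{T2}
Let $T$ be a countable weakly quasi-o-minimal theory with few countable models, and let $M_0$ be a prime model. Every type in $\mathcal P$ is not weakly orthogonal to some type in $\mathcal P$ that is invariant over a finite subset of $M_0$. Consequently, $\mathcal P$ has finitely many $\nwor$-classes, at most twice as many as there are classes of gaps of $M_0$.
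\end{Theorem1}

Theorem \ref{T1} yields Vaught's conjecture under the following condition, in which $\perp^f$ is forking orthogonality and triviality is meant in the sense of \cite{MT1}.
\begin{enumerate}
\item[(W)] If $A$ is finite, $p,q\in S_1(A)$, $p$ is nonisolated and nontrivial, and $p\nwor q$, then $p\not\perp^f q$.
\end{enumerate}

\begin{Theorem1}\label{T3}
Vaught's conjecture holds for weakly quasi-o-minimal theories that satisfy (W).
\end{Theorem1}

Condition (W) holds in o-minimal and quite o-minimal theories, where the two orthogonality relations coincide. It also holds whenever all nonisolated 1-types over finite sets are trivial, as they are in binary theories. It involves neither almost $\aleph_0$-categoricity nor a bound on arity. Theorem \ref{T3} comes from a classification of models, Theorem \ref{classification}, which covers the almost $\aleph_0$-categorical case as well. We do not prove Vaught's conjecture for all weakly quasi-o-minimal theories; Section \ref{S7} describes what is left.

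\smallskip
The paper is organized as follows. In Section \ref{S2} we show that pairwise weakly orthogonal 1-types are jointly orthogonal. In Section \ref{S3} we prove an amalgamation lemma that leaves prescribed gaps undisturbed. Section \ref{S4} contains the proof of Theorem \ref{T1}: we find an isomorphism-invariant order on infinitely many gaps, and use Baire category to make it dense. Theorem \ref{T2} is proved in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}.

\subsection{Preliminaries}

From now on $T$ is countable and weakly quasi-o-minimal, with order $<$ and monster model $\Mon$, and \emph{$T$ has few countable models}. In particular, $T$ is small. These assumptions survive naming finitely many elements. Parameter sets are small, and \emph{orthogonal} means weakly orthogonal. We write $\fp|B$ for the restriction of a global type $\fp$ to $B$.

The first fact comes from \cite{MTwom}, and is surveyed in \cite[Subsection 2.2]{MT1}. For weakly o-minimal theories, the first sentence of (b) is due to Baizhanov \cite{Bai}.

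\begin{Fact}\label{basic}
Let $p,q\in S_1(A)$ be nonalgebraic, and let $B\supseteq A$.
\begin{enumerate}[(a)]
\item The loci of the extensions of $p$ in $S_1(B)$ are convex in $p(\Mon)$. The type $p$ has exactly two global $A$-invariant extensions, its \emph{left} and \emph{right generic types} $\mathbf p_l$ and $\mathbf p_r$. Their restrictions to $B$, the \emph{generic extensions} of $p$, are the leftmost and the rightmost extension of $p$. Any other extension forks over $A$, and contains a formula whose trace on $p(\Mon)$ is bounded on both sides.
\item $\nwor$ is an equivalence relation on the nonalgebraic types in $S_1(A)$. For $a\models p$ and $b\models q$, the type $\tp(a/Ab)$ is a generic extension of $p$ if and only if $\tp(b/Aa)$ is a generic extension of $q$. In that case $a$ and $b$ are \emph{independent} over $A$.
\item If $p\nwor q$, then the generic types of $p$ \emph{correspond} bijectively to those of $q$. Correspondence is an equivalence relation. Suppose that $\fp$ corresponds to $\fq$, and let $\fq'$ be the other generic type of $q$. Then for $a\models p$ and $b\models q$,
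\[a\models\fp|Ab\iff b\models\fq'|Aa.\]
Moreover $\fp\nwor\fq$ and $\fp|B\nwor\fq|B$, and $\fp$ corresponds to $\fq$ over $B$ as well.
\end{enumerate}
\end{Fact}

We refer to the second sentence of (b), and to the displayed equivalence in (c), as \emph{symmetry}. An algebraic type is orthogonal to every type, and we count its only extension as generic.

\begin{Fact}[{\cite[Theorem 1, Proposition 2.13, Remark 5.13, Fact 5.14]{MT2}}]\label{few}
Let $p\in S_1(A)$.
\begin{enumerate}[(a)]
\item If $a<b<c$ realize $p$, then $ac\equiv_A ab$ or $ac\equiv_A bc$.
\item If $A$ is finite, then $p(\Mon)$ is convex in $\theta(\Mon)$ for some $\theta\in p$.
\item If $A$ is finite and $p$ is nonalgebraic, then $p$ is isolated if and only if both of its generic types are definable. An isolated type in $S_1(A)$ is orthogonal to every nonisolated one.
\end{enumerate}
\end{Fact}

Part (a) is the form in which we use the simplicity of semiintervals. By \cite[Proposition 2.13]{MT2}, the type of an increasing pair in $p(\Mon)$ is determined by the relatively $A$-definable equivalence relations that hold on it. These relations are convex and form a chain, which gives (a).

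A nonalgebraic $p\in S_1(A)$ is \emph{trivial} if every increasing sequence of pairwise independent realizations of $p$ is a Morley sequence in $\mathbf p_r$ over $A$.

\begin{Fact}[{\cite[Lemma 5.5]{MT2}}]\label{trivial}
Let $p\in S_1(A)$ be trivial, and let $q\in S_1(B)$ be a generic extension of $p$. Two realizations of $q$ that are independent over $A$ are independent over $B$.
\end{Fact}

\section{Gaps and joint orthogonality}\label{S2}

\begin{Definition}
Let $p\in S_1(A)$ and $D\supseteq A$.
\begin{enumerate}[(a)]
\item $p$ is \emph{intact over $D$} if it has only one extension in $S_1(D)$. We then often identify $p$ with that extension. A tuple $\bar a$ \emph{splits $p$ over $D$} if $p$ is intact over $D$ but not over $D\bar a$.
\item A \emph{gap} is a nonisolated 1-type over a finite set. Two gaps that are intact over $D$ are \emph{equivalent} if their extensions over $D$ are not orthogonal.
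\item An \emph{antichain over $D$} is an $\omega$-sequence of pairwise inequivalent gaps that are intact over $D$.
\end{enumerate}
\end{Definition}

Thus an element $a$ splits $p$ over $D$ if and only if $\tp(a/D)\nwor p$. If a gap is intact over a finite $D$, then its extension over $D$ is a gap too. Otherwise its locus would be definable, and hence definable over its own domain.

\begin{Lemma}\label{helly}
Let a group act transitively on a linear order by order automorphisms. Then there is no nonempty invariant family of pairwise intersecting sets, each of which has a strict lower and a strict upper bound.
\end{Lemma}
\begin{proof}
The points that lie strictly below some member would form a nonempty invariant set. It contains no upper bound of a member, so it is proper.
\end{proof}

For trivial types the next proposition follows from \cite[Theorem 5.10]{MT1}. Its proof is the only place where we use Fact \ref{few}(a).

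\begin{Proposition}\label{joint}
If $p,q,s\in S_1(A)$ are pairwise orthogonal, then $p(x)\cup q(y)\cup s(z)$ is complete.
\end{Proposition}
\begin{proof}
Suppose not. Then the three types are nonalgebraic, and any two of them become non-orthogonal over a realization of the third. Denote their loci by $P$, $Q$ and $S$. Let $O^+$ be the set of $(a,b,c)\in P\times Q\times S$ with $b\models\mathbf q_r|Aac$, and define $O^-$ in the same way with $\mathbf q_l$. These are two distinct orbits of $\Aut(\Mon/A)$.

Apply symmetry over $Ac$ and over $Aa$, and reverse the order on $P$ or on $S$ if necessary. Then $O^+$ consists of the triples in which any chosen coordinate is right generic over the other two, and likewise for $O^-$ and left genericity. So $O^+$ is closed upwards and $O^-$ downwards in each coordinate. If two coordinates are fixed, the third can be chosen to put the triple in either orbit.

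For $c,c'\in S$ let
\[\beta(c,c')=\{a\in P\mid (a,b,c)\in O^-\text{ and }(a,b,c')\in O^+\text{ for some }b\}.\]
For fixed $c$ these sets increase with $c'$, and they are nonempty for large $c'$. The group $\Aut(\Mon/Ac)$ is transitive on $P$. By Lemma \ref{helly}, some nonempty $\beta(c,c')$ is unbounded on one side. Reversing all three orders exchanges $O^+$ with $O^-$ and $c$ with $c'$, so we may assume that it is unbounded above.

Put $C=Acc'$, and let $P'$ and $Q'$ be the loci of $\mathbf p_r|C$ and $\mathbf q_l|C$. Being $C$-invariant, $\beta(c,c')$ contains $P'$. For $a\in P$ put
\[N_a=\{b\mid (a,b,c)\in O^-\},\qquad U_a=\{b\mid(a,b,c')\in O^+\},\qquad W_a=N_a\cap U_a.\]
Each $N_a$ is a proper initial segment of $Q$, and $N_a$ decreases as $a$ increases. Each $U_a$ is a proper final segment, and $U_a$ increases with $a$. For $a\in P'$ we have $W_a\neq\emptyset$. We also have:
\begin{equation}\label{e1}
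\text{if $a\in P'$ then $N_a\subseteq Q'$; \quad if $U_a\cap Q'\neq\emptyset$ then $a\in P'$.}
\end{equation}
For the first assertion, a fixed $b\in Q'$ lies outside $N_a$ for large $a$, and all elements of $P'$ are conjugate over $C$. For the second, $\bigcup_{a\notin P'}U_a$ is $C$-invariant and bounded below, so it misses $Q'$.

Consider the $C$-invariant relation $W_a\cap W_{a'}\neq\emptyset$ on $P'$. For $a<a'$ it says that $U_a\cap N_{a'}\neq\emptyset$. So if it holds for a pair, then it holds for all pairs in between. By Fact \ref{few}(a) it is an equivalence relation.

Let $K$ be a class and $W=\bigcup_{a\in K}W_a$. The stabilizer of $K$ in $\Aut(\Mon/C)$ is transitive on $K$. It is also transitive on $W$, because $W\subseteq Q'$ and different classes give disjoint unions. The sets $W_a$ with $a\in K$ are convex and pairwise intersecting. By Lemma \ref{helly}, either all of them are final segments of $W$ or all are initial segments. Hence $N_a$ or $U_a$ is constant on $K$.

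Now take $a\in K$ and $b\in W_a$. Choose $a''$ with $N_{a''}\subsetneq N_a$, and $b''\in N_{a''}$. The triples $(a,b,c)$ and $(a,b'',c)$ are conjugate over $A$, so there is $a'$ with $b\in N_{a'}\subsetneq N_a$. Then $a'>a$ and $b\in W_{a'}$, so $a'\in K$. In the same way there is $a'$ with $b\in U_{a'}\subsetneq U_a$. This $a'$ lies in $P'$ by \eqref{e1}, and $b\in W_{a'}$, so again $a'\in K$. Thus neither $N_a$ nor $U_a$ is constant on $K$, a contradiction.
\end{proof}

\begin{Corollary}\label{calculus}
Let $g$ and $h$ be gaps that are intact over $D$, and let $D'\supseteq D$.
\begin{enumerate}[(a)]
\item If both are intact over $D'$, then they are equivalent over $D$ if and only if they are equivalent over $D'$.
\item If they are equivalent and $g$ is intact over $D'$, then so is $h$.
\item A $k$-tuple splits at most $k$ members of any family of pairwise inequivalent gaps over $D$.
\item If $D$ is finite and $\tp(\bar a/D)$ is isolated, then $\bar a$ does not split $g$.
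\end{enumerate}
\end{Corollary}
\begin{proof}
By finite character and induction it suffices to add one element at a time. Then (a) follows from Proposition \ref{joint}, parts (b) and (c) follow from (a) and Fact \ref{basic}(b), and (d) follows from Fact \ref{few}(c).
\end{proof}

The next lemma uses almost atomic extensions, as in \cite{New} and \cite[Section 5]{MT2}.

\begin{Lemma}\label{models}
Let $D$ be countable.
\begin{enumerate}[(a)]
\item Every consistent formula $\phi(x)$ over $D$ has a realization that splits no gap over $D$.
\item If $\mathcal G$ is a set of gaps that are intact over $D$, then there is a countable model $N\supseteq D$ whose gaps are, up to equivalence, exactly the members of $\mathcal G$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Write $D$ as an increasing union of finite sets $D_n$, with $\phi$ over $D_0$. By smallness there are isolated types $t_n\in S_1(D_n)$ with $\phi\in t_0\subseteq t_1\subseteq\cdots$. Realize their union and apply Corollary \ref{calculus}(d).

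(b) Adjoin elements one at a time, with the usual bookkeeping. Use (a) to realize every consistent formula. Also realize every gap that is intact over the current set and equivalent to no member of $\mathcal G$. Neither step splits a member of $\mathcal G$.
\end{proof}

So Theorem \ref{T1} amounts to saying that, under our standing assumptions, there are no antichains.

\section{Free types and amalgamation}\label{S3}

A type can be orthogonal to a gap although several of its realizations together split the gap. We single out the types for which this does not happen.

\begin{Definition}
Let $g$ be a gap that is intact over $D$. A type $t\in S_1(D)$ is \emph{bound to $g$} if there is $D'\supseteq D$ over which $g$ is intact and some generic extension of $t$ over $D'$ is not orthogonal to $g$. Otherwise $t$ is \emph{free for $g$}. A tuple $(a_i)$ is \emph{free for $g$ over $D$} if every $\tp(a_i/Da_{<i})$ is free for $g$.
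\end{Definition}

A free tuple does not split $g$, so the last clause makes sense. By Fact \ref{basic}(c), two non-orthogonal types are bound to the same gaps.

\begin{Lemma}\label{tower}
Let $g$ be a gap that is intact over $D$, and let $\ft$ be either generic type of a nonalgebraic $t\in S_1(D)$.
\begin{enumerate}[(a)]
\item Suppose that $E$ is finite, $g$ is intact over $DE$, and $\ft|DE\nwor g$. Then a Morley sequence in $\ft$ over $D$ of length $|E|+1$ splits $g$.
\item $t$ is bound to $g$ if and only if some finite Morley sequence in $\ft$ over $D$ splits $g$.
\item If $t$ is free for $g$, then so is each of its generic extensions over a set over which $g$ is intact.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Suppose that $g$ is intact over $De$, and let $c_0,\dots,c_n$ be a shortest Morley sequence in $\ft$ over $De$ that splits $g$. By induction on $|E|$, it suffices to find one over $D$ of length at most $n+2$ that splits $g$.

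We may assume that $g$ is intact over $Dc_{\leqslant n}$. Put $D_n=Dc_{<n}$. Over $D_n$ the pair $ec_n$ splits $g$, while neither of its terms does. By Proposition \ref{joint}, $\tp(e/D_n)\nwor\ft|D_n$. Let $\ft'$ be the generic type of $\ft|D_n$ other than $\ft$. By Fact \ref{basic}(c), $\tp(e/D_nc_n)$ is not orthogonal to $\ft'|D_nc_n$. It is not orthogonal to $g$ either. Hence a realization $c'$ of $\ft'|D_nc_n$ splits $g$ over $D_nc_n$. By symmetry, $c_0,\dots,c_{n-1},c',c_n$ is a Morley sequence in $\ft$ over $D$.

(b) If a Morley sequence splits $g$, then its first term that does so shows that $t$ is bound. Conversely, if $t$ is bound, then the witnessing set may be taken finite over $D$. By (a), a Morley sequence in one of the two generic types splits $g$. It remains to pass to the other generic type.

Say that $c_0,\dots,c_n$ is a shortest Morley sequence in $\mathbf t_r$ that splits $g$. By induction on $n$, for all $D$ and $t$, we find $D'$ over which $g$ is intact and $\mathbf t_l|D'\nwor g$. Then (a) applies again. For $n=0$ take $D'=D$. For $1\leqslant m\leqslant n$ let $l_m$ and $r_m$ be the restrictions of $\mathbf t_l$ and $\mathbf t_r$ to $Dc_1\dots c_m$; note that $g$ is intact over this set.

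Suppose that $l_m\nwor r_m$ for some $m$. The induction hypothesis applies to $r_m$. So each generic type of $r_m$ has a restriction, to a set over which $g$ is intact, that is not orthogonal to $g$. One of these generic types corresponds to $\mathbf t_l$, and we are done.

Suppose instead that $l_m\wor r_m$ for all $m$. We have $c_0\models l_1$ by symmetry, and $c_{m+1}$ does not split $l_m$. So $c_0\models l_n$, and therefore $l_n\nwor g$.

(c) The type $\ft$ is also a generic type of $\ft|D'$. If $\ft|D'$ is bound to $g$, then by (b) some further restriction of $\ft$ shows that $t$ is bound to $g$.
\end{proof}

\begin{Lemma}\label{amalgam}
Let $\bar a$ and $\bar b$ be finite tuples, and let $\mathcal G$ be a set of gaps that are intact over $D$. Suppose that each $g\in\mathcal G$ is intact over $D\bar a$ and over $D\bar b$, and that at least one of the two tuples is free for $g$ over $D$. Then there is $\bar b'\equiv_D\bar b$ such that for every $g\in\mathcal G$:
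\begin{itemize}
\item $g$ is intact over $D\bar a\bar b'$;
\item if $\bar a$ is free for $g$ over $D$, then it is free over $D\bar b'$;
\item if $\bar b$ is free for $g$ over $D$, then $\bar b'$ is free over $D\bar a$.
\end{itemize}
\end{Lemma}
\begin{proof}
For two elements, choose $b'$ independent of $a$ over $D$. Then $\tp(b'/Da)$ and $\tp(a/Db')$ are both generic extensions, and Lemma \ref{tower}(c) gives the conclusion.

Now use induction on the total length. The statement is symmetric up to conjugation over $D$, so suppose that $\bar a=a_0\bar a_1$ with $\bar a_1$ nonempty. Apply the lemma to $a_0$ and $\bar b$ over $D$, obtaining $\bar b''$. Its conclusion shows that $\bar a_1$ and $\bar b''$ satisfy the hypothesis over $Da_0$. A second application gives the required $\bar b'\equiv_{Da_0}\bar b''$.
\end{proof}

An antichain $(g_n)$ over $D$ is \emph{free} if the extension of $g_n$ over $D$ is free for $g_m$ whenever $n\neq m$. We use the \emph{free set theorem}, a consequence of Ramsey's theorem: if each $n\in\omega$ is assigned at most $k$ other numbers, then there is an infinite set no member of which is assigned another member.

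\begin{Lemma}\label{jointrep}
Let $(g_n)$ be a free antichain over $D$. For each $n$ let $\bar c_n$ be a $k$-tuple that does not split $g_n$ over $D$. Then there are an infinite $X\subseteq\omega$ and tuples $\bar d_n\equiv_D\bar c_n$ such that every $g_n$ with $n\in X$ is intact over $D\cup\bigcup_{m\in X}\bar d_m$.
\end{Lemma}
\begin{proof}
First, no $t\in S_1(D')$ with $D'\supseteq D$ is bound to two members $g_n$, $g_m$ of the antichain. Otherwise, follow a Morley sequence in a generic type of $t$ until the first term that splits one of them, say $g_n$. The type of that term over its predecessors is not orthogonal to $g_n$, and it is bound to $g_m$ by Lemma \ref{tower}(b). So a generic extension of $g_n$ is bound to $g_m$. By Lemma \ref{tower}(c) this contradicts freeness.

It follows that every $k$-tuple is free over $D$ for all but at most $k$ of the $g_n$. Choose an infinite $X$ such that $\bar c_n$ is free for $g_m$ whenever $n\neq m$ are in $X$. Adjoin conjugates of the $\bar c_n$ one after another by Lemma \ref{amalgam}. At each stage the tuple built so far is free for all the gaps not yet treated. The new tuple is free for all the gaps except its own. So the lemma applies.
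\end{proof}

Let $\bar a$ be a tuple of length at most $\omega$. A \emph{generic copy of $\bar a$ over $D$} is a tuple $\bar a'\equiv\bar a$ in which every $a'_i$ that is not algebraic over $a'_{<i}$ realizes, over $Da'_{<i}$, the right generic type of $\tp(a'_i/a'_{<i})$. All generic copies over $D$ have the same type over $D$, and these types make up a $0$-invariant global type.

An \emph{extended segment} of a generic copy over $D$ is a finite initial segment of it followed by a finite Morley sequence, over $D$ and that segment, in the generic type used for the next coordinate. It is itself a generic copy of some tuple. Parts (b) and (c) of Lemma \ref{tower}, applied to one coordinate after another, give the following.

\begin{Lemma}\label{copies}
Let $g$ be a gap that is intact over $D$. Suppose that no extended segment of a generic copy of $\bar a$ over $D$ splits $g$. If $D'\supseteq D$ and $g$ is intact over $D'$, then every generic copy of $\bar a$ over $D'$ is free for $g$ over $D'$. \qed
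\end{Lemma}

\section{Models with infinitely many gaps}\label{S4}

\subsection{Generic models}

Let $(g_n)$ be an antichain over a countable set $D$. A \emph{condition} is a pair $(C,F)$ of finite sets $C\subseteq\Mon$ and $F\subseteq\omega$ such that $g_n$ is intact over $DC$ for all $n\in F$. For $N\supseteq D$ put $X_N=\{n\mid g_n\text{ is intact over }N\}$.

\begin{Lemma}\label{generic}
There are a countable set $U$, a condition $(C^*,F^*)$, and a nonempty family $\mathcal N$ of pairwise isomorphic models $N$ with $DC^*\subseteq N\subseteq U$, such that:
\begin{enumerate}[(a)]
\item for $N\in\mathcal N$, the set $X_N$ is infinite and has $F^*$ as an initial segment, and every gap of $N$ is equivalent to some $g_n$ with $n\in X_N$;
\item if $(C,F)$ is a condition with $C^*\subseteq C\subseteq U$ and $F^*\subseteq F$, and $L\in\omega$, then there is $N\in\mathcal N$ such that $C\subseteq N$, $F\subseteq X_N$, and all members of $X_N\smallsetminus F$ exceed $L$.
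\end{enumerate}
\end{Lemma}
\begin{proof}
Choose a countable $U\supseteq D$ with the following property. For every finite $C\subseteq U$, it contains a realization as in Lemma \ref{models}(a) of each consistent formula over $DC$, and a realization of each gap that is intact over $DC$.

The increasing sequences $(C_i,F_i)_{i\in\omega}$ of conditions with $C_i\subseteq U$ form a Polish space. Put $N=D\cup\bigcup_iC_i$ and $X=\bigcup_iF_i$. For comeagre many sequences, $N$ is a model, $X$ is infinite, and every gap of $N$ is equivalent to some $g_n$ with $n\in X$. The corresponding requirements are dense, by Corollary \ref{calculus}(c) and the proof of Lemma \ref{models}(b). For such sequences $X=X_N$.

Isomorphism of the resulting models is an analytic equivalence relation. If all its classes were meagre, then the theorems of Kuratowski--Ulam and Mycielski \cite[8.41, 19.1]{Kec} would give $2^{\aleph_0}$ classes. So some class is comeagre in a basic open set.

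Let $(C^*,F^*)$ be the last condition specified by that open set. After shrinking the open set, we may assume that $C^*$ splits every $g_n$ with $n\notin F^*$ that precedes a member of $F^*$. Let $\mathcal N$ consist of the models given by the sequences in this class and this open set. Then (a) holds. For (b), first add to $C$ realizations of those $g_n$ with $n\leqslant L$ and $n\notin F$ that are still intact. Then use that the class is dense in the open set.
\end{proof}

\begin{Lemma}\label{freesub}
Every antichain over a countable set $D$ has a free subsequence.
\end{Lemma}
\begin{proof}
Let $d(n,m)$ be the least length of a Morley sequence over $D$, in one of the generic types of $g_n$, that splits $g_m$. Put $d(n,m)=\infty$ if there is none. By Corollary \ref{calculus}(c), for given $n$ and $L$ at most $2L$ indices $m$ satisfy $d(n,m)\leqslant L$. By the free set theorem and diagonalization, we may assume that $d(n,m)>\min(n,m)$ for all $n\neq m$.

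Suppose that there is no free subsequence. By Ramsey's theorem we may also assume that $d(n,m)$ or $d(m,n)$ is finite for all $n\neq m$. Apply Lemma \ref{generic}. Fix $N\in\mathcal N$ and $|F^*|+2$ of the gaps $g_n$ with $n\in X_N$. There are a finite $C\subseteq N$ and $L\in\omega$ such that, for any two of these gaps, a Morley sequence of length $L$ over $C$ in a generic type of one of them splits the other.

Choose $N'\in\mathcal N$ such that all members of $X_{N'}\smallsetminus F^*$ exceed $|C|+L$, and let $f:N\to N'$ be an isomorphism. It maps two of the fixed gaps to gaps equivalent to some $g_n$ and $g_m$ with $n,m\notin F^*$. After exchanging $n$ and $m$ if necessary, we get a set $E$ of fewer than $L$ elements with the following properties: $g_m$ is intact over $Df(C)E$, and a generic extension of $g_n$ over that set is not orthogonal to $g_m$. Here we use Fact \ref{basic}(c) to pass to $g_n$ from the gap equivalent to it. Lemma \ref{tower}(a) gives $d(n,m)\leqslant|C|+L<\min(n,m)$, a contradiction.
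\end{proof}

A \emph{kind} over a finite set $A$ is a complete type $r(x,\bar y)$ over $A$ such that $r(x,\bar b)$ is a gap whenever $\bar b$ realizes the restriction of $r$ to $\bar y$. We call such a $\bar b$ an \emph{instance} of $r$, and $|\bar y|$ the \emph{length} of $r$. An antichain is \emph{of kind $r$} if all its members have the form $r(x,\bar b)$.

\begin{Lemma}\label{onekind}
If there is an antichain, then there is one of a single kind.
\end{Lemma}
\begin{proof}
Take a free antichain $(g_n)$ over a countable $D$, and apply Lemma \ref{generic}. Fix $N\in\mathcal N$ and $|F^*|+1$ pairwise inequivalent gaps of $N$. For every $L$ there is $N'\in\mathcal N$ such that all members of $X_{N'}\smallsetminus F^*$ exceed $L$. An isomorphism $N\to N'$ maps one of the fixed gaps to a gap equivalent to some $g_n$ with $n>L$.

So there is a kind $r$ such that, for infinitely many $n$, some instance $\bar c_n$ does not split $g_n$ and $r(x,\bar c_n)$ is equivalent to $g_n$. Apply Lemma \ref{jointrep} and Corollary \ref{calculus}(b).
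\end{proof}

\subsection{Ordering the gaps}

Suppose, toward a contradiction, that there is an antichain. Among all finite $A$ and all kinds $r$ over $A$ that have an antichain, choose one of least length $k$, and add $A$ to the language. Clearly $k>0$. Write $b^1$ for the first coordinate of an instance $\bar b$, and let $q=\tp(b^1)$. By the minimality of $k$, the type $q$ is nonalgebraic.

Let $\bar a$ be the $\omega$-tuple obtained by concatenating the instances of an antichain of kind $r$. In a generic copy of $\bar a$, the first coordinate of each instance realizes a $0$-invariant extension of $q$. Fix a generic type $\fq$ of $q$ that occurs in this way infinitely often. For the rest of this section, order $q(\Mon)$ by $<$ or by $>$ so that $\fq$ is the right generic type. We note:
\begin{equation}\label{e2}
\begin{gathered}
\text{if $r(x,\bar b)$ is intact over $D$, then all generic copies over $D$}\\
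\text{and all realizations of $\fq|D$ are free for it over $D$.}
\end{gathered}
\end{equation}
Indeed, suppose that a finite generic copy over $\bar b$ split $r(x,\bar b)$. By invariance, a generic copy of the same tuple over $\bar a$ would split every member of the antichain, contrary to Corollary \ref{calculus}(c). So Lemma \ref{copies} applies. In particular $q$ is free, and hence so is $\fq|D$.

Let $\bar b$ be an instance, and let $B\supseteq\bar b$ be a finite set over which $r(x,\bar b)$ is intact. Call $(B,\bar b)$ \emph{bounded} if there is no instance $\bar c$ such that $c^1\models\fq|B$ and the gaps $r(x,\bar b)$ and $r(x,\bar c)$ are intact over $B\bar c$ and equivalent.

\begin{Lemma}\label{special}
There are finite sets $B_0\subseteq B_1\subseteq\cdots$ and instances $\bar b_n\subseteq B_n$ such that the gaps $g_n=r(x,\bar b_n)$ form an antichain over $D=\bigcup_nB_n$, each $(B_n,\bar b_n)$ is bounded, and $b_m^1\models\fq|B_n$ whenever $n<m$.
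\end{Lemma}
\begin{proof}
Put $B_{-1}=\emptyset$. Given $B_{n-1}$, take a generic copy of $\bar a$ over it. By \eqref{e2}, the copy is free for $g_0,\dots,g_{n-1}$. The set $B_{n-1}$ splits only finitely many gaps of the copied antichain, and at most $n$ of the others are equivalent to one of $g_0,\dots,g_{n-1}$. Among the remaining instances choose $\bar b_n$ with $b_n^1\models\fq|B_{n-1}$. Let $B_n$ consist of $B_{n-1}$ and the initial segment of the copy that ends with $\bar b_n$.

It remains to show that $(B_n,\bar b_n)$ is bounded for all but finitely many $n$, since the exceptions can be discarded. Let $e\models\fq|D$. By \eqref{e2}, every $g_n$ is intact over $De$.

Let $\bar d$ list the elements of $D$ added after $B_n$, in the order of the construction. This tuple is free for $g_n$ over $B_n$. By symmetry, each $\tp(d_i/B_nd_{<i}e)$ is a generic extension of $\tp(d_i/B_nd_{<i})$. So $\bar d$ is also free for $g_n$ over $B_ne$.

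Suppose that $\bar c_n$ witnesses that $(B_n,\bar b_n)$ is not bounded. We may assume that $c_n^1=e$. Realize $\tp(\bar d/B_ne)$ over $B_n\bar c_n$, one coordinate after another, by generic extensions. This does not split $g_n$. After conjugating over $B_ne$, we may therefore assume that $g_n$ is intact over $De\bar c_n$.

If this happened for infinitely many $n$, then Lemmas \ref{freesub} and \ref{jointrep}, applied over $De$, would give an antichain of kind $r$ all of whose instances begin with $e$. That is an antichain of a kind of length $k-1$ over $\{e\}$, contrary to the choice of $k$.
\end{proof}

Let $N$ be a model, and let $\gamma$ be an equivalence class of gaps of $N$. Put
\[Y(\gamma)=\{b^1\mid\bar b\subseteq N\text{ is an instance and }r(x,\bar b)\in\gamma\}.\]
For classes with $Y(\gamma),Y(\gamma')\neq\emptyset$, write $\gamma\prec\gamma'$ if some element of $Y(\gamma')$ exceeds every element of $Y(\gamma)$. This relation is asymmetric, and isomorphisms preserve it.

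Let $g$ and $h$ be gaps that are intact over a finite set $C$. Say that $C$ \emph{certifies} $(g,h)$ if it contains a bounded pair $(B,\bar b)$ and an instance $\bar c$ such that $c^1\models\fq|B$, and $r(x,\bar b)$ and $r(x,\bar c)$ are intact over $C$ and equivalent to $g$ and $h$, respectively. In that case $g$ and $h$ are inequivalent. Moreover, $[g]\prec[h]$ in every model that contains $C$ and over which $g$ and $h$ are intact. This is because no element of $Y([g])$ lies in the locus of $\fq|B$, which is a final segment of $q(\Mon)$ containing $c^1$.

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{generic} to the antichain of Lemma \ref{special}. For $n<m$, the set $B_m$ certifies $(g_n,g_m)$. Hence in each $N\in\mathcal N$ the relation $\prec$ orders the classes of gaps in the same way as $<$ orders $X_N$.

A \emph{string} is a finite set $C$ together with gaps $h_1,\dots,h_m$ that are intact over $C$, such that $C$ certifies $(h_i,h_j)$ whenever $i<j$. It is \emph{good} if $C$ is contained in some $N\in\mathcal N$ and each $h_i$ is equivalent to some $g_n$ with $n\in X_N\smallsetminus F^*$. We claim that every good string has a conjugate that extends to a good string with a new gap in each of its $m+1$ intervals.

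Suppose that the classes of the $h_i$ are among the first $m'$ classes of $N$ that come after those indexed by $F^*$. Choose $n_1<\dots<n_{m'}$ above $F^*$ such that each $g_{n_j}$ is intact over $DC^*$. Choose them so sparse that more than $|C^*|+|C|$ numbers lie between any two of them, and also between $F^*$ and $n_1$. By Lemma \ref{generic}(b), there is $N'\in\mathcal N$ such that $X_{N'}$ begins with $F^*$ followed by $n_1,\dots,n_{m'}$.

Let $f:N\to N'$ be an isomorphism. It preserves $\prec$, so each $f(h_i)$ is equivalent to one of the $g_{n_j}$, and their order is preserved. The set $C^*f(C)$ splits at most $|C^*|+|C|$ of the $g_n$ over $D$. So in each of the $m+1$ intervals, and above $F^*$, we can choose an $n$ such that $g_n$ is intact over $DC^*f(C)$.

Let $F$ consist of $F^*$, the indices of the gaps equivalent to the $f(h_i)$, and the $m+1$ chosen indices. Then $(C^*\cup f(C),F)$ is a condition inside $U$. By Lemma \ref{generic}(b), there is $N''\in\mathcal N$ with $f(C)\subseteq N''$ and $F\subseteq X_{N''}$. The set $f(C)\cup B_{\max F}$, together with the gaps $f(h_i)$ and the chosen $g_n$, is the required good string. This proves the claim.

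Start with the empty string and iterate, conjugating back at each step. We obtain a countable set over which gaps $(h_i\mid i\in\mathbb Q)$ are intact, and in which each pair $(h_i,h_j)$ with $i<j$ is certified by a finite subset. For $Z\subseteq\mathbb Q$, Lemma \ref{models}(b) gives a countable model containing this set whose classes of gaps are exactly the $[h_i]$ with $i\in Z$. The relation $\prec$ orders these classes like $Z$. Since subsets of $\mathbb Q$ have $2^{\aleph_0}$ order types, $T$ has $2^{\aleph_0}$ countable models. This contradiction shows that there are no antichains.
\end{proof}

\section{Nondefinable invariant types}\label{S5}

The theory $T$ is dp-minimal \cite[Proposition 7.4]{MTwom} and linearly ordered, so the following results apply to it.

\begin{Fact}\label{dp}
\begin{enumerate}[(a)]
\item $T$ is distal, so two global invariant types are orthogonal if and only if they commute \cite{Sim13}.
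\item A global 1-type that is invariant over a model $M$ is definable or finitely satisfiable in $M$. Definable types commute with finitely satisfiable ones \cite{Sim14}.
\item Every formula that does not fork over a model $M$ belongs to an $M$-definable global type \cite[Theorem 5]{SS}. (The property (D) assumed there holds in linearly ordered dp-minimal theories.)
\end{enumerate}
\end{Fact}

For nonalgebraic global invariant 1-types write $\fp\sim\fq$ if $\fp\nwor\fq$. This is an equivalence relation by Fact \ref{basic}(b). No member of $\mathcal P$ is equivalent to a definable type.

\begin{Lemma}\label{ends}
If $t\in S_1(D)$ is nonalgebraic and $\mathbf t_l\not\sim\mathbf t_r$, then $t$ is trivial.
\end{Lemma}
\begin{proof}
For $a\models t$ put $l(a)=\mathbf t_l|Da$ and $r(a)=\mathbf t_r|Da$. We first show, for an arbitrary $t$:
\begin{equation}\label{e3}
\text{if $l(a)\nwor r(a)$, then $\mathbf t_l\sim\mathbf t_r$.}
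\end{equation}
Otherwise $\mathbf t_l$ corresponds to the left generic type of $r(a)$. So for $x\models l(a)$ and $y\models r(a)$ we have
\[y\models\mathbf t_r|Dxa\iff x\models\mathbf t_l|Day.\]
Fix independent $x<y$. Let $S$ be the set of common realizations $a$ of $r(x)$ and $l(y)$ for which these two conditions hold. It is nonempty. By symmetry over $Dx$, it is an initial segment of the locus of $r(x)$. By symmetry over $Dy$, it is a final segment of the locus of $l(y)$. Hence it contains every common realization. This means that $l(a)\wor r(a)$, and \eqref{e3} is proved.

Now assume that $\mathbf t_l\not\sim\mathbf t_r$. Let $c_1,c_2,\dots$ be a Morley sequence in $\mathbf t_r$, and let $l_m$ and $r_m$ be the restrictions of $\mathbf t_l$ and $\mathbf t_r$ to $Dc_1\dots c_m$. Suppose that all increasing, pairwise independent $(m+1)$-tuples have the same type. If $l_m\wor r_m$, then the same holds for $(m+2)$-tuples. So it suffices to prove $l_m\wor r_m$ by induction on $m$. The case $m=1$ is \eqref{e3}.

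Suppose that $m\geqslant2$ is least with $l_m\nwor r_m$. Then $l_{m-1}$ is not split by one realization of $r_{m-1}$, but it is split by an independent pair of them. So both generic extensions of $r_{m-1}$ over $c_m$ are non-orthogonal to $l_{m-1}$. By \eqref{e3}, the two generic types of $r_{m-1}$ are equivalent. Since $c_m,\dots,c_1$ is a Morley sequence in $\mathbf t_l$, the same argument with the order reversed shows that the two generic types of $l_{m-1}$ are equivalent. But $\mathbf t_r$ corresponds to one of the latter. Hence $\mathbf t_r\sim\mathbf t_l$, a contradiction.
\end{proof}

Let $\fe\in\mathcal P$ be the left generic type of a gap over $A$, and put $I(\fe)=\{z\mid(z<x)\in\fe\}$. This is the set of elements that lie below the locus of the gap. By compactness it is the union of an increasing sequence of $A$-definable initial segments of $\Mon$.

It is not definable. Otherwise take a model $M\supseteq A$ and $a\models\fe|M$. By finite satisfiability, the formula $x\notin I(\fe)\land x<a$ would have a solution in $M$, which is absurd. Consequently:
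\begin{equation}\label{e4}
\text{a definable initial segment of $\Mon$ contains $I(\fe)$ if and only if it belongs to $\fe$,}
\end{equation}
and in that case it contains $I(\fe)$ properly.

\begin{Lemma}\label{link}
Let $p,q\in S_1(B)$ be equivalent gaps whose left generic types belong to $\mathcal P$ and correspond to each other. Then there is a $B$-definable increasing family $(R(x)\mid x\in\Mon)$ of initial segments of $\Mon$ such that $\bigcup\{R(x)\mid x\in I(\mathbf p_l)\}=I(\mathbf q_l)$.
\end{Lemma}
\begin{proof}
Choose $\phi(x,y)$ over $B$ that, for $x\models p$ and $y\models q$, holds when $y\models\mathbf q_l|Bx$ and fails when $x\models\mathbf p_l|By$. Fix a pair $(x^*,y^*)$ of the second sort. By symmetry, so is every pair of realizations $(x',y')$ with $x'\leqslant x^*$ and $y'\geqslant y^*$. By compactness there are $\theta\in p$ and $\theta'\in q$ such that $y^*\notin R(x^*)$, where
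\[R(x)=\{y\mid(\exists x'\leqslant x)(\exists y'\geqslant y)(\theta(x')\land\theta'(y')\land\phi(x',y'))\}.\]
Every realization of $q$ can serve as $y^*$. So $R(x)\subseteq I(\mathbf q_l)$ for all $x\in I(\mathbf p_l)$. Conversely, if $y\in I(\mathbf q_l)$, then $y\in R(x)$ for all $x\models p$. By \eqref{e4}, $y\in R(x)$ for some $x\in I(\mathbf p_l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The second assertion follows from the first. A member of $\mathcal P$ that is invariant over a finite subset of $M_0$ is a generic type of a gap, and this is a gap of $M_0$ by Corollary \ref{calculus}(d). By Theorem \ref{T1}, $M_0$ has finitely many classes of gaps. By Fact \ref{basic}(c), each of them accounts for at most two $\sim$-classes.

To prove the first assertion, fix a class of $\mathcal P$. Choose a member $\fe$ that is invariant over a tuple $\bar a$ of the least possible length $k$. We may assume that $k>0$ and, after reversing the order, that $\fe$ is a left generic type. For $\bar a'\equiv\bar a$ let $\fe[\bar a']$ be the corresponding conjugate of $\fe$. Minimality gives:
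\begin{equation}\label{e5}
\text{no generic type of a 1-type over fewer than $k$ elements is equivalent to any $\fe[\bar a']$.}
\end{equation}
Let $\mathfrak u$ be the invariant type of the generic copies of $\bar a$, and let $(\bar a_i\mid i\in\omega)$ be a Morley sequence in $\mathfrak u$.

\smallskip\noindent\emph{Step 1. For each $i$, some gap $\fe[\bar a_i]\,|\,\bar a_{\leqslant n}$ with $n\geqslant i$ is intact over the whole sequence.}

Write $\fe'=\fe[\bar a_i]$. We may suppose that some $\bar a_n$ with $n>i$ splits $\fe'|\bar a_{<n}$. Let $c$ be the last coordinate of $\bar a_n$ that splits $\fe'|D$, where $D$ is the set of all elements preceding $c$ in the sequence. Then $t=\tp(c/D)$ is not orthogonal to $\fe'|D$, and $g=\fe'|Dc$ is intact over $\bar a_{\leqslant n}$.

By \eqref{e5}, the generic type of $t$ that was used to choose $c$ is not equivalent to $\fe'$. So the other generic type $\ft$ of $t$ corresponds to $\fe'$. By Lemma \ref{ends}, $t$ is trivial. By Fact \ref{basic}(c), $g\nwor\ft|Dc$.

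Let $\bar d$ be an extended segment of a generic copy of $\bar a$ over $Dc$. By \eqref{e5}, the invariant type used for each term of $\bar d$ commutes with $\ft$. Hence $c\models\ft|D\bar d$. By Fact \ref{trivial}, $\bar d$ does not split $\ft|Dc$, so it does not split $g$. By Lemma \ref{copies}, none of the later $\bar a_m$ splits $g$.

\smallskip\noindent\emph{Step 2. A definable preorder.}

By Theorem \ref{T1}, three of the gaps found in Step 1 are equivalent. So there are $i<j\leqslant n$ such that $\fe[\bar a_i]$ and $\fe[\bar a_j]$ correspond over $\bar a_{\leqslant n}$. After conjugating the sequence, assume that $\bar a_i=\bar a$.

Put $\bar b=\bar a_{<j}$. Let $\mathfrak w$ and $\mathfrak v$ be the Morley powers of $\mathfrak u$ of lengths $j$ and $n-j+1$. For $\bar b'\equiv\bar b$, let $\fe_{\bar b'}$ be the conjugate of $\fe$ attached to the $i$-th block of $\bar b'$, and put $I_{\bar b'}=I(\fe_{\bar b'})$. For a realization $\bar b^*$ of $\mathfrak v$, let $I^*$ be the initial segment attached in the same way to its first block.

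Lemma \ref{link} gives a $0$-definable family $R(\bar u,x;\bar y)$ of initial segments, increasing in $x$ for all $\bar u$ and $\bar y$. By invariance,
\[\textstyle\bigcup\{R(\bar b',x;\bar b^*)\mid x\in I_{\bar b'}\}=I^*\quad\text{whenever }\bar b'\equiv\bar b\text{ and }\bar b^*\models\mathfrak v|\bar b'.\]
Choose successively $\bar b'\models\mathfrak w$, $x_1\models\fe_{\bar b}$, $x_2\models\fe_{\bar b'}$, $x_3\models\fe_{\bar b}$ and $\bar b^*\models\mathfrak v$, each over $M_0\bar b$ and all the previous choices. By \eqref{e5}, the elements $x_1,x_2,x_3$ are successively generic over $M_0\bar b\bar b'\bar b^*$ as well. Each of the three definable sets below contains $I^*$, and so contains it properly. Applying \eqref{e4} to $x_2$ and to $x_3$, we get
\[R(\bar b,x_3;\bar b^*)\subsetneq R(\bar b',x_2;\bar b^*)\subsetneq R(\bar b,x_1;\bar b^*).\]
As a formula in $\bar b^*$, this belongs to the $0$-invariant type $\mathfrak v$. By Fact \ref{dp}(c), it belongs to an $M_0$-definable global type $\mathfrak d(\bar y)$.

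For tuples $\bar z=(\bar u,x)$, write $\bar z\sqsubseteq\bar z'$ if the formula $R(\bar z;\bar y)\subseteq R(\bar z';\bar y)$ is in $\mathfrak d$. This is a linear preorder, definable over a finite $\bar m\subseteq M_0$. It is increasing in the last coordinate, and
\begin{equation}\label{e6}
(\bar b,x_3)\sqsubset(\bar b',x_2)\sqsubset(\bar b,x_1).
\end{equation}

\smallskip\noindent\emph{Step 3. An invariant cut.}

Let $J(\bar b)$ be the initial segment of $\sqsubseteq$ generated by $\{\bar b\}\times I_{\bar b}$. Let $I'\subseteq I_{\bar b}$ be any $\bar b$-definable initial segment.

The set of $x$ such that $(\bar b,x)$ is $\sqsubseteq$-below some element of $\{\bar b\}\times I'$ is an $\bar m\bar b$-definable initial segment. It omits $x_1$ by \eqref{e6}, so by \eqref{e4} it does not contain $I_{\bar b}$. Thus $\{\bar b\}\times I'$ does not generate $J(\bar b)$. By compactness, $J(\bar b)$ is not definable.

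Next, the set of $x$ such that $(\bar b',x)$ is not above all of $\{\bar b\}\times I'$ is an $\bar m\bar b\bar b'$-definable initial segment. It omits $x_2$, so it does not contain $I_{\bar b'}$. This gives $J(\bar b)\subseteq J(\bar b')$. The second inequality in \eqref{e6} gives the reverse inclusion in the same way.

Given two $\bar m$-conjugates of $\bar b$, we may compare both with one realization of $\mathfrak w$ over them and $\bar m$. So $J=J(\bar b)$ is $\bar m$-invariant. Its complement is type-definable, and hence type-definable over $\bar m$. Therefore $J$ is the union of a strictly increasing sequence $(J_n)$ of $\bar m$-definable initial segments.

\smallskip\noindent\emph{Step 4. Back to one variable.}

For a tuple $\bar c$, let $Z_{\bar c}$ be the set of tuples $\bar z$ that begin with $\bar c$. Choose $\bar c\subseteq M_0$ of maximal length such that $Z_{\bar c}\cap J$ is cofinal in $J$. It is shorter than $\bar z$, since $J$ has no greatest element. Put $A=\bar m\bar c$.

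For each $n$ choose $\bar z_n\in Z_{\bar c}\cap(J\smallsetminus J_n)$ in $M_0$, and let $c_n$ be its coordinate that follows $\bar c$. By maximality, $Z_{\bar cc_n}\cap J\subseteq J_{\nu(n)}$ for some $\nu(n)$, which we may take to depend only on $\tp(c_n/A)$. So each type over $A$ is realized by only finitely many $c_n$.

Pass to a subsequence along which the types $\tp(c_n/A)$ are distinct and converge to some $p\in S_1(A)$. By Fact \ref{few}(b), we may assume that all $c_n$ lie on the same side of $p(\Mon)$. An ultralimit $\fp$ of the types $\tp(c_n/\Mon)$ is then a generic type of $p$. It is nonalgebraic and finitely satisfiable in $M_0$. It does not commute with itself, so it is not definable. Thus $\fp\in\mathcal P$, and $\fp$ is invariant over $A\subseteq M_0$.

Each definable set $Z_{\bar cc_n}\smallsetminus J_{\nu(n)}$ lies above $J$. By compactness, some $\bar w\notin J$ lies strictly below all of these sets. Let $\psi(v,x)$ say that $(\bar b,x)\sqsubseteq\bar z\sqsubseteq\bar w$ for some $\bar z\in Z_{\bar cv}$.

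For every $n$, the formula $\psi(c_n,x)$ implies $(\bar b,x)\in J_{\nu(n)}$, so it fails for $x\models\fe|M_0\bar b\bar w$. Hence $\psi(v,x)$ fails if we first realize $\fe$ by $x$, and then $\fp$ over it by $v$.

On the other hand, let $I'\subseteq I_{\bar b}$ be $\bar b$-definable. For large $n$, the tuple $\bar z_n$ shows that $\psi(c_n,x)$ holds for all $x\in I'$. So for $v\models\fp|M_0\bar b\bar w$, the initial segment $\psi(v,\Mon)$ contains $I_{\bar b}$. By \eqref{e4}, $\psi(v,x)$ holds if we first realize $\fp$ and then $\fe$. The two types do not commute, so $\fp\sim\fe$.
\end{proof}

\section{Vaught's conjecture}\label{S6}

Recall that $p\perp^fq$, for $p,q\in S_1(A)$, means that $\tp(a/Ab)$ does not fork over $A$ for any $a\models p$ and $b\models q$.

\begin{Definition}
Let $M$ be a model.
\begin{enumerate}[(a)]
\item A \emph{split limit} of $M$ is a nontrivial type $t\in S_1(B)$, with $B\subseteq M$ finite, such that $t$ is omitted in $M$ and some $e\in M$ satisfies $t\nwor\tp(e/B)$ and $t\perp^f\tp(e/B)$.
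\item $M$ is \emph{finitely based} if for some finite $B\subseteq M$ it has no split limit over a finite superset of $B$.
\end{enumerate}
\end{Definition}

The set $B$ in the next theorem plays the role of the strong bases of \cite[Section 6]{MT2}.

\begin{Theorem}\label{classification}
Let $M$ be a finitely based countable model. There are a finite $B\subseteq M$ and gaps $p_1,\dots,p_n\in S_1(B)$ of $M$ with the following property. For every finite $B'$ with $B\subseteq B'\subseteq M$, a type in $S_1(B')$ is realized in $M$ if and only if it is orthogonal to each $p_i$.

The model $M$ is determined up to isomorphism by $\tp(B)$ and $p_1,\dots,p_n$. In particular, $T$ has at most $\aleph_0$ finitely based countable models.
\end{Theorem}
\begin{proof}
By Theorem \ref{T1}, we can choose a finite $B$ that witnesses that $M$ is finitely based and such that every gap of $M$ is equivalent to one of $p_1,\dots,p_n\in S_1(B)$. A type that is realized in $M$ is orthogonal to each $p_i$, because $p_i$ is intact over $M$.

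Conversely, suppose that $t\in S_1(B')$ is orthogonal to each $p_i$ and is omitted in $M$. Then $t$ is a gap. By Corollary \ref{calculus}(a), it is not intact over $M$. So there are a finite $B''\supseteq B'$ in $M$ over which $t$ is intact, and an $e\in M$ that splits $t$ over $B''$. Let $t''$ be the extension of $t$ over $B''$. It is still orthogonal to each $p_i$.

No extension of $t$ over $M$ forks over $B'$. Otherwise some formula $\phi$ over $M$ would have a nonempty bounded trace on $t(\Mon)$. By compactness and Fact \ref{few}(b), there would be $\theta\in t$ with $\phi\land\theta\vdash t$, and $t$ would be realized in $M$. Hence $t''\perp^f\tp(e/B'')$, and $t$ has exactly two extensions over $M$.

It follows that $\mathbf t_l|B''e$ is a gap of $M$, so it is equivalent to some $p_i$. By Lemma \ref{tower}(a), an independent pair of realizations of $t''$ splits $p_i$ over $B''$. So for $c\models t''$, both generic extensions of $t''$ over $B''c$ are non-orthogonal to $p_i$, and therefore to each other. Thus the increasing, pairwise independent triples in $t''$ do not all have the same type, and $t''$ is nontrivial. So $t''$ is a split limit of $M$, contrary to the choice of $B$.

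If two models have conjugate data $(B,p_1,\dots,p_n)$, then the finite elementary maps that extend the conjugation form a back-and-forth system, by the property just proved. By smallness there are only countably many such data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $T$ satisfies (W) and has few countable models. By (W), no model has a split limit. So $I(T,\aleph_0)\leqslant\aleph_0$ by Theorem \ref{classification}.
\end{proof}

\begin{Remark}
If $T$ is almost $\aleph_0$-categorical, then every model $M$ is finitely based. Indeed, the gaps over $\emptyset$ form finitely many classes, so some finite $B\subseteq M$ splits all of those that $M$ splits. Let $t$ be a gap over a finite superset of $B$ in $M$ that is not intact over $M$. By almost $\aleph_0$-categoricity its restriction to $\emptyset$ is a gap, and $B$ splits this gap. By \cite[Lemma 6.4]{MT2}, exactly one generic type of $t$ is definable. So $t$ is trivial by \cite[Proposition 5.15]{MT2}. Thus Theorem \ref{classification} also recovers Vaught's conjecture for the theories of \cite[Theorems 2 and 3]{MT2}.
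\end{Remark}

\section{Concluding remarks}\label{S7}

Suppose that $T$ is a weakly quasi-o-minimal counterexample to Vaught's conjecture. Then Theorems \ref{T1} and \ref{T2} apply to it. By Theorem \ref{classification}, all but countably many of its countable models have split limits over arbitrarily large finite subsets. The proof of that theorem shows what the relevant split limits look like. Such a type is cut into exactly two parts by the model, and both parts are equivalent to one of the finitely many gaps of the model. It resembles a Cauchy sequence whose limit exists only as a definable cut.

To count these models one would like to name the limits and repeat the argument. That requires a version of Theorem \ref{T1} in which some gaps are not allowed to be split. Our proof does not give it, because the generic copies in Lemma \ref{special} may split those gaps.

\begin{Question}
Let $T'$ be a small weakly quasi-o-minimal theory with simple semiintervals and convex 1-types over finite sets. Let $\mathcal G$ be a set of gaps over $\emptyset$. Suppose that fewer than $2^{\aleph_0}$ countable models of $T'$ keep all members of $\mathcal G$ intact. Must each of these models have only finitely many classes of gaps besides those represented in $\mathcal G$?
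\end{Question}

We have not addressed the second conjecture of \cite{MT2}, that every type in $\mathcal P$ has a trivial restriction to some finite set over which it is invariant. By Lemma \ref{ends}, in a counterexample the two generic types of every such restriction would be non-orthogonal.

\end{document}
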